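# Critical gravitational sag of attractive dual-species Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the differential gravitational sag that stabilizes two mutually attracting Bose-Einstein condensates beyond the mean-field collapse threshold. The analysis uses the full three-dimensional Gross-Pitaevskii equations, with arbitrary masses and trap anisotropies. For large atom numbers $N$ we obtain the critical sag in closed form, with relative error $O(N^{-4/5}\ln N)$. We prove that a stable dual condensate exists above this value and that no nodeless stationary state exists below it. The critical sag is strictly larger than the sum of the two Thomas-Fermi radii, and the largest sustainable atom number grows as the fifth power of the sag. A further bound, valid at any atom number, shows that the reported $^{23}$Na–$^{39}$K condensates cannot be described as two stationary, weakly overlapping clouds.

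## I. Introduction

Two-species condensates with tunable interactions are used to study phase separation, collapse and self-bound liquids, and they are a route to ultracold polar molecules. Schulze *et al.* [1] located the Feshbach resonances of $^{23}$Na–$^{39}$K and brought this mixture to dual degeneracy. Later experiments refined its interaction potentials [2] and condensed $^{23}$Na–$^{41}$K [3]. In attractive K–Rb and Na–Rb mixtures, quantum fluctuations can arrest collapse and produce droplets [4–6].

A uniform attractive mixture is mean-field unstable when

$$\delta g=\frac{g_{12}^2}{g_1g_2}-1>0 ,\tag{1}$$

where $g_1,g_2>0$ and $g_{12}<0$ are the coupling constants. The condensates of Ref. [1] nevertheless survived at $\delta g=0.047$. The authors proposed that the differential gravitational sag protects them by reducing their overlap. They supported this with a Thomas-Fermi (TF) calculation and left the stability question open.

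Displaced traps have been treated with Gaussian trial functions [7], in the TF approximation [8], and numerically for repulsive mixtures [9]. The closest rigorous result is due to Yu and Tang [10]. They prove that a separation threshold exists for ground states in two dimensions, with all interactions attractive and the coupling exactly at its critical value. Their threshold is defined by an auxiliary variational problem. In three dimensions the energy is unbounded below whenever Eq. (1) holds, so the question concerns metastable states. To our knowledge, no sharp criterion has been given for them.

In this article we derive such a criterion. The rest of this section introduces the model, states the result and gives an exact bound on the chemical potentials. Section II proves the result. Section III describes the stability domains and revisits the Na–K experiment. The auxiliary estimates are proved in the Appendix.

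### A. Theoretical model and expected threshold

We use indices $i,j\in\{1,2\}$ with $j\ne i$. The stationary Gross-Pitaevskii (GP) equations are

$$\mu_i\psi_i=\Big[-\frac{\hbar^2}{2m_i}\Delta+V_i+g_in_i+g_{12}n_j\Big]\psi_i ,\tag{2}$$

with $n_i=|\psi_i|^2$ and $\int n_i=N_i$. The traps are

$$V_i=\tfrac12m_i\big[\omega_{ix}^2x^2+\omega_{iy}^2y^2+\omega_{iz}^2(z-z_i)^2\big],$$

where $z_1=0$ and $z_2=d\ge0$ is the sag. A *nodeless state* is a finite-energy solution with $\psi_1,\psi_2>0$. The TF chemical potential of species $i$ alone is $\bar\mu_i=\frac12m_i\omega_{iz}^2R_i^2$, where $R_i$ is its vertical TF radius.

The threshold can be anticipated as follows. Inside cloud $j$, an atom of species $i$ feels the potential $V_i+\alpha_i(V_j-\bar\mu_j)$, with $\alpha_i=|g_{12}|/g_j$. Such effective potentials are familiar from Bose-Fermi mixtures [11]. Define

$$r_i=\alpha_i\frac{m_j\omega_{jz}^2}{m_i\omega_{iz}^2},\qquad E_i=\frac\hbar2\sum_{\nu=x,y,z}\sqrt{\omega_{i\nu}^2+\alpha_i\frac{m_j}{m_i}\omega_{j\nu}^2}.$$

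The lowest level of this well lies above $\bar\mu_i$ by

$$\Gamma_i=\frac{m_i\omega_{iz}^2d^2}{2}\,\frac{r_i}{1+r_i}+E_i-\bar\mu_i-\alpha_i\bar\mu_j .\tag{3}$$

If $\Gamma_i<0$, atoms can move into the well. There their effective coupling is $g_i-g_{12}^2/g_j=-g_i\,\delta g$, which is attractive. The condition $\Gamma_i=0$ reads $d=d_i$, where

$$d_i^2=(R_1+R_2)^2+\Big(\sqrt{r_i}\,R_j-\frac{R_i}{\sqrt{r_i}}\Big)^2-\Big(1+\frac1{r_i}\Big)\frac{2E_i}{m_i\omega_{iz}^2}.\tag{4}$$

This picture says nothing about strongly deformed clouds. The following theorem shows that it is nonetheless exact. We put

$$d_c=\max(d_1,d_2),\qquad \varepsilon=\frac{\hbar\omega_{1z}}{2\bar\mu_1}\propto N_1^{-2/5},\qquad \eta=\varepsilon^2\ln\frac1\varepsilon .$$

**Theorem.** *Fix the masses, the trap frequencies, the ratio $N_2/N_1$, a bounded range for $d/R_1$, and couplings with $g_1,g_2>0$, $g_{12}<0$ and $\delta g>0$. There is a constant $C_0$ such that the following holds for all sufficiently large $N_1$.*

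*(a) If $d\ge d_c+C_0R_1\eta$, there is a nodeless state that is a local minimum of the energy at fixed $N_1,N_2$. Its densities differ from those of two isolated condensates by an amount exponentially small in $1/\varepsilon$. Time-dependent solutions that start sufficiently close to it never collapse.*

*(b) If $d\le d_c-C_0R_1\eta$, there is no nodeless state, stable or unstable.*

Part (b) also excludes every real local minimum of the energy. A sign-changing $\psi_i$ is not the ground state of its own mean-field Hamiltonian. Admixing that ground state with a relative phase $\pi/2$ lowers the energy at second order.

### B. Scaled equations

We measure lengths in units of $R_1$ and set

$$n_i=\frac{\bar\mu_1\rho_i}{\sqrt{g_1g_i}},\qquad (W_i,\lambda_i)=\sqrt{\frac{g_1}{g_i}}\,\frac{(V_i,\mu_i)}{\bar\mu_1},\qquad k_i=\frac{m_1}{m_i}\sqrt{\frac{g_1}{g_i}} .$$

With $\rho_i=|u_i|^2$, $A_i=\lambda_i-W_i$ and $b=\sqrt{1+\delta g}>1$, Eq. (2) becomes

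$$-\varepsilon^2k_i\Delta u_i=(A_i-\rho_i+b\rho_j)\,u_i .\tag{5}$$

The corresponding energy is

$$\mathcal E=\sum_i\int\Big(\varepsilon^2k_i|\nabla u_i|^2+W_i\rho_i+\tfrac12\rho_i^2\Big)-bI,\qquad I=\int\rho_1\rho_2 .$$

The norms $M_i=\int\rho_i=\int(\bar\lambda_i-W_i)_+$ and the TF values $\bar\lambda_i$ do not depend on $\varepsilon$. We write $t_\pm=\max(\pm t,0)$. The letters $c$ and $C$ denote positive constants independent of $\varepsilon$.

In these units, $\Gamma_i$ is the lowest eigenvalue of $-\varepsilon^2k_i\Delta+W_i+bW_j$ minus $\bar\lambda_i+b\bar\lambda_j$. It is a fixed positive multiple of $d^2-d_i^2$.

Let $d_*$ be the value of $d_c$ without the last term of Eq. (4), so that $d_c=d_*-O(\varepsilon R_1)$. The numbers $r_2R_1/R_2$ and $r_1R_2/R_1$ have product $b^2$, so one of them is at least $b$. Hence

$$d_*^2\ge R_1^2+R_2^2+(b+b^{-1})R_1R_2>(R_1+R_2)^2 .\tag{6}$$

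### C. Chemical potentials at arbitrary atom number

For $u>0$ and any test function $\varphi$, completing a square gives Barta's inequality [12],

$$-\int\varphi^2\,\frac{\Delta u}{u}\le\int|\nabla\varphi|^2 .$$

Divide Eq. (5) by $u_i$ and add $b$ times the same expression for species $j$. The density $\rho_j$ cancels, and we obtain

$$\int\big[A_i+bA_j+(b^2-1)\rho_i\big]\varphi^2\le\varepsilon^2(k_i+bk_j)\int|\nabla\varphi|^2 .$$

Now drop the positive density term and optimize over $\varphi$. In physical units, every nodeless state satisfies

$$\mu_i+\alpha_i\mu_j\le\frac{m_i\omega_{iz}^2d^2}{2}\,\frac{r_i}{1+r_i}+E_i\sqrt{1+\alpha_i\frac{m_i}{m_j}} .\tag{7}$$

This bound holds for all $N_1,N_2$ and all $\delta g>0$. In scaled units it implies

$$A_i+bA_j\le C\varepsilon\quad\text{everywhere.}\tag{8}$$

## II. Critical sag

### A. Methods

We use one identity repeatedly. Suppose $u>0$ has finite energy and solves $Lu=0$, where $L=-\varepsilon^2k\Delta-B+u^2$ for some function $B$. Then $L\ge0$, and the functional $G(v)=\int(\varepsilon^2k|\nabla v|^2-B|v|^2+\frac12|v|^4)$ obeys

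$$G(v)-G(u)=\langle v,Lv\rangle+\tfrac12\int(|v|^2-u^2)^2 .\tag{9}$$

Let $w_i>0$ be the ground state of species $i$ alone, with norm $M_i$. Let $\Sigma$ be the segment joining the two trap centers. The proof rests on four lemmas.

**Lemma 1.** *Fix $a>0$, let $\lambda$ range over a compact subset of $(0,\infty)$, and put $A=\lambda-W_i$.*

*(i) A nodeless state, or an isolated condensate, with $\lambda_i\ge\lambda$ has $\rho_i\ge A-C\varepsilon^2$ wherever $A\ge a$.*

*(ii) An isolated condensate with chemical potential $\lambda$ has $w_i^2\le\max(A,a)+C\varepsilon^2$.*

**Lemma 2.** *Consider nodeless states with $\lambda_1,\lambda_2$ in a compact subset of $(0,\infty)$. If the ellipsoids $\{A_i\ge0\}$ are at least a distance $c$ apart and $I\le C\eta$, then $\lambda_i=\bar\lambda_i+O(\eta)$. The same conclusion holds for an isolated condensate.*

**Lemma 3.** *Along any sequence of nodeless states with $\varepsilon\to0$, one has $\lambda_i\to\bar\lambda_i$ and $\rho_i\le C$. For each $\tau>0$ and each fixed ball there is a $K$ such that, for small $\varepsilon$,*

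$$|\rho_i-(A_i)_+|+\varepsilon^2|\nabla u_i|^2\le\tau\tag{10}$$

*at all points of the ball farther than $K\varepsilon$ from $\Sigma$.*

**Lemma 4.** *Along such a sequence, the ellipsoids $\{A_i\ge0\}$ eventually stay at least a distance $c$ apart, and $I\le C\eta$.*

The main difficulty lies in Lemmas 3 and 4, which assume neither stability nor closeness to a TF profile. The key observation is that every nodeless state is automatically stable against perturbations confined to a coordinate half-space that avoids $\Sigma$.

### B. Stability above the critical sag

Assume $\Gamma_1,\Gamma_2\ge C_1\eta$ with $C_1$ large. In this subsection $A_i$ is formed with the chemical potential of $w_i$, which is $\bar\lambda_i+O(\eta)$ by Lemma 2. Put $L_i=-\varepsilon^2k_i\Delta-A_i+w_i^2\ge0$.

By Eq. (6) the two ellipsoids are separated by a vertical gap of width $6s_0\ge c$. Let $z=z_0$ be its midplane, and define

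$$\Omega_1=\{z<z_0\},\quad \Omega_2=\{z>z_0\},\quad P=\{z<z_0+s_0\},\quad S=\{z_0+s_0\le z<z_0+2s_0\}.$$

On $P\cup S$ we have $A_2\le-c_0$ for some $c_0>0$. We first bound the operator $H=L_2-bw_1^2\mathbf 1_{\Omega_1}$ from below.

*Step 1: functions supported in $P\cup S$.* Put $c_1=c_0/4$ and apply Lemma 1(ii) with $a=c_0/4b$. On $P\cup S$, the potential of $H-c_1\mathbf 1_S$ is at least

$$\min(-A_2-bA_1,\;c_0/2)-C\varepsilon^2 .$$

The harmonic potential $-A_2-bA_1$ has lowest level $\Gamma_2+O(\eta)$, so its minimum is at least $-C\varepsilon$. If this minimum exceeds $c_0/4$, the whole potential is at least $c$. Otherwise the cap at $c_0/2$ acts only at a distance of order one from the minimum, and IMS localization [13] with a fixed partition of unity costs $O(\varepsilon^2)$. In both cases, for $v$ supported in $P\cup S$,

$$\langle v,(H-c_1\mathbf 1_S)v\rangle\ge\big[\min(\Gamma_2,c)-C\eta\big]\|v\|^2\ge2\eta\|v\|^2 .\tag{11}$$

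*Step 2: tunneling.* We use an Agmon estimate [14]. Let $f$ be the normalized ground state of $H'=H-\eta\mathbf 1_P$, and suppose that its eigenvalue $e$ is negative. Put

$$\theta=\exp(\gamma s/\varepsilon)-1,\qquad s=\min\big(s_0,(z_0+2s_0-z)_+\big),\qquad 2k_2\gamma^2=c_1 .$$

Then

$$\langle\theta f,H'\theta f\rangle=e\|\theta f\|^2+\varepsilon^2k_2\int|\nabla\theta|^2f^2\le c_1\int_S(\theta^2+1)f^2 .$$

Together with Eq. (11) this gives $\eta\|\theta f\|^2\le c_1$, and hence $\int_Pf^2\le e^{-c/\varepsilon}$. Since $L_2\ge0$, we have $e\ge-C\int_Pf^2$. Thus, whatever the sign of $e$,

$$H\ge\eta\mathbf 1_P-e^{-c/\varepsilon}.\tag{12}$$

*Step 3: gradients.* Localize $L_2$ with a cutoff that equals one on $\Omega_1$ and is supported in $P$. Discarding the complementary piece by $L_2\ge0$ gives

$$\langle v,Hv\rangle\ge\varepsilon^2k_2\int_{\Omega_1}|\nabla v|^2-C\int_P|v|^2 .$$

Combine this, with weight $c\eta$, and Eq. (12), with weight $1-c\eta$. The result is

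$$\langle v,Hv\rangle\ge c\varepsilon^4\|v\|^2_{H^1(\Omega_1)}-e^{-c/\varepsilon}\|v\|^2 .\tag{13}$$

The same bound holds with the species exchanged.

*Step 4: the energy barrier.* Let $\mathcal E_0$ be the sum of the two isolated ground-state energies. For any pair $(u_1,u_2)$ with norms $M_1,M_2$, Eq. (9) gives

$$\mathcal E-\mathcal E_0=\sum_i\Big[\langle u_i,L_iu_i\rangle+\tfrac12\|\rho_i-w_i^2\|^2\Big]-bI .$$

On $\Omega_1$ we use

$$b\rho_1\rho_2\le bw_1^2\rho_2+\tfrac14(\rho_1-w_1^2)^2+b^2\rho_2^2 ,$$

and on $\Omega_2$ its mirror image. Put $Y=\|u_2\|^2_{H^1(\Omega_1)}+\|u_1\|^2_{H^1(\Omega_2)}$. Equation (13) and the Sobolev inequality on a half-space yield

$$\mathcal E-\mathcal E_0\ge c\varepsilon^4Y-CY^2+\tfrac14\sum_i\|\rho_i-w_i^2\|^2-e^{-c/\varepsilon}.\tag{14}$$

Consider the set $Y\le\varepsilon^5$. It contains $(w_1,w_2)$, as one sees from Eq. (13) and $\langle w_2,Hw_2\rangle\le0$ and their mirror images. At that point $\mathcal E\le\mathcal E_0$. On the boundary $Y=\varepsilon^5$, Eq. (14) gives $\mathcal E\ge\mathcal E_0+c\varepsilon^9$.

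On this set we also have $\mathcal E\ge\sum_i\langle u_i,L_iu_i\rangle-C$, so the energy controls the kinetic and trap terms. The energy space embeds compactly in $L^2\cap L^4$. A minimizer therefore exists, and it lies in the interior.

Replacing $u_i$ by $|u_i|$ increases neither $\mathcal E$ nor $Y$. The minimizer may thus be taken nonnegative, and it is then positive by the strong maximum principle. Equation (14) shows that $\|\rho_i-w_i^2\|$ is exponentially small.

Finally, a time-dependent solution can be continued as long as its energy-space norm stays bounded [15]. If it starts with $Y<\varepsilon^5$ and $\mathcal E<\mathcal E_0+c\varepsilon^9$, energy conservation keeps it away from the boundary. It then exists for all time and obeys Eq. (14). This proves (a).

### C. Absence of nodeless states below the critical sag

Suppose (b) fails. After relabeling if necessary, there is a sequence of nodeless states with $\varepsilon\to0$ and $\Gamma_2/\eta\to-\infty$. Lemmas 2–4 give $\lambda_i=\bar\lambda_i+O(\eta)$, and Eq. (8) then gives $\Gamma_2\ge-C\varepsilon$. The maximum of $A_2+bA_1$, attained at a point $x_*$, therefore tends to zero.

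Pass to a subsequence on which $d$ converges. In the limit, $A_2+bA_1=0$ and $A_1+bA_2\le0$ at $x_*$. These relations imply $A_1(x_*)\ge0$. Equality would place $x_*$ in both ellipsoids, which Lemma 4 excludes. Hence $A_1\ge c$ on a fixed ball around $x_*$.

Let $\varphi$ be the Gaussian ground state of $-\varepsilon^2k_2\Delta+W_2+bW_1$, cut off smoothly inside this ball and normalized. Eliminating $\rho_2$ between the two equations (5) gives

$$-\varepsilon^2k_2\frac{\Delta u_2}{u_2}=A_2+bA_1+(b-b^{-1})(\rho_1-A_1)+\frac{\varepsilon^2k_1}{b}\frac{\Delta u_1}{u_1}.$$

Multiply by $\varphi^2$ and integrate. Barta's inequality and $\Delta u_1/u_1\ge\Delta\ln u_1$ give

$$\Gamma_2+O(\eta)\ge(b-b^{-1})\int(\rho_1-A_1)\varphi^2+\frac{\varepsilon^2k_1}{b}\int\varphi^2\Delta\ln u_1 .\tag{15}$$

By Lemmas 1(i) and 3 we may write $\rho_1=(A_1-C\varepsilon^2)e^{2f}$ on the ball, with $0\le f\le C$. Then $\rho_1-A_1\ge cf-C\varepsilon^2$. The Gaussian has width of order $\sqrt\varepsilon$, so $\Delta\varphi^2\ge-C\varphi^2/\varepsilon$ up to exponentially small cutoff terms. Integrating by parts,

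$$\int\varphi^2\Delta\ln u_1\ge-C-\frac C\varepsilon\int f\varphi^2 .$$

The right side of Eq. (15) is thus at least $(c-C\varepsilon)\int f\varphi^2-C\varepsilon^2\ge-C\varepsilon^2$. It follows that $\Gamma_2\ge-C\eta$, a contradiction. This proves (b).

## III. Consequences for mixtures

### A. Stability domains

At large atom number the theorem distinguishes three domains.

For $d>d_c$ the dual condensate is stable. This holds for any fixed $\delta g>0$, however large.

For $R_1+R_2<d<d_c$ the TF clouds do not touch, yet no nodeless state exists. By Eq. (6) this window always has a width of the order of the cloud size. Absence of overlap is therefore not a valid stability criterion. Separated clouds prepared here may still live long, because atoms must cross a barrier to reach the other cloud. We make no claim about this lifetime.

For $d<R_1+R_2$ there is again no nodeless state. Overlapping solutions of the TF equations are not energy minima either. To see this, take $\delta n_i=f/\sqrt{g_i}$ inside the overlap, with $\int f=0$. The TF energy changes by $(1-b)\int f^2<0$.

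Since $R_i\propto N^{1/5}$, Eq. (4) also fixes the largest atom number at a given sag. It grows as $d^5$, with a positive relative correction of order $N^{-2/5}$ from the zero-point energy. If all trap frequencies are scaled together, then $d\propto\omega^{-2}$ and $N\propto R^5\omega^2$. The largest atom number then scales as $\omega^{-8}$.

### B. The $^{23}$Na–$^{39}$K condensates

Reference [1] reports $\delta g=0.047$, $d=3.27\,\mu$m and $a_{\rm Na}=52\,a_0$. The sodium trap frequencies are $2\pi(36,129,157)$ Hz, and those of potassium are larger by a factor 1.217. The potassium scattering length is described as being of similar size, so we adopt the nominal value $a_{\rm K}=50\,a_0$. Inserting these values and the reported condensed atom numbers gives Table I.

**Table I.** Equation (4) evaluated for the parameters of Ref. [1].

| Species | $N_i$ | $\bar\mu_i/h$ (Hz) | $R_i$ (µm) | $r_i$ | $d_i$ without $E_i$ (µm) | $d_i$ (µm) |
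|---|---|---|---|---|---|---|
| Na | $1.68\times10^4$ | 449 | 4.00 | 3.41 | 7.4 | 6.2 |
| K | $1.19\times10^4$ | 541 | 2.77 | 0.307 | 7.3 | 6.3 |

The actual sag is about half of $d_c$. This does not by itself predict collapse. The constants in the theorem are not uniform as $\delta g\to0$, and the experiment has $\varepsilon\approx0.17$ together with a small $\delta g$.

Equation (7), however, applies without restriction. With $\alpha_{\rm K}=0.771$ it gives

$$\mu_{\rm K}+\alpha_{\rm K}\mu_{\rm Na}\le h\times517\ {\rm Hz},$$

whereas two unperturbed TF clouds would have $h\times887$ Hz.

This deficit forces a large overlap. Multiplying Eq. (2) by $\psi_i$ and integrating gives

$$\mu_iN_i+|g_{12}|\int n_1n_2\ge\int(V_in_i+g_in_i^2)\ge\tfrac57\,2^{2/5}\bar\mu_iN_i .$$

The last expression is the minimum TF energy at doubled coupling. Combining the two bounds yields

$$|g_{12}|\int n_1n_2\ge h\times2.45\ {\rm MHz}.$$

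By the Cauchy-Schwarz inequality, the unperturbed TF clouds could reach at most $\frac47b\sqrt{\bar\mu_1N_1\bar\mu_2N_2}=h\times4.07$ MHz at any displacement. Every nodeless state at these parameters therefore has at least about 60% of that maximal overlap.

A likely reason for the observed stability is zero-point kinetic energy. If the densities lock as $n_{\rm Na}=\alpha_{\rm K}n_{\rm K}$, as in the single-mode treatment of Ref. [4], the pair acts as one attractive condensate. Its dimensionless strength is

$$\frac{N_{\rm K}\,a_{\rm K}\,\delta g}{\ell\,(1+\alpha_{\rm K}m_{\rm K}/m_{\rm Na})^{5/4}}\approx0.36 ,$$

where $\ell=1.44\,\mu$m is the mean oscillator length of potassium in the combined well. This is below the critical value of about 0.57 for a spherical trap [16]. Unlike the preceding bounds, this last step is an estimate and not a proof.

## IV. Conclusion

We have obtained the stability boundary of large attractive dual-species condensates in displaced harmonic traps. Equation (4) gives it through the zero-point correction, and both directions are proved within zero-temperature GP theory. The boundary is reached before the clouds touch, when the well that one cloud creates for the other species drops below the chemical potential of that species. For the Na–K experiment, an exact finite-size bound rules out a stationary state of weakly overlapping clouds. The crossover at small $\delta g$, the lifetime just below $d_c$, and the effect of quantum fluctuations remain open.

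## Appendix: Proofs of the lemmas

By standard elliptic regularity, nodeless states are smooth, bounded and decay at infinity. Multiplying Eq. (5) by $\chi^2u_i$ gives, for any cutoff $\chi$,

$$-\int\chi^2\rho_i(A_i+b\rho_j)\le\varepsilon^2k_i\int\rho_i|\nabla\chi|^2 .\tag{A1}$$

### 1. Proof of Lemma 1

(i) We may decrease $a$, so take $a<\lambda/2$. Choose a $C^2$ function $F(t)\le\sqrt{t_+}$ that vanishes for $t\le a/2$ and is positive beyond. Let it equal $(t-a/2)^3$ just above $a/2$, and $\sqrt t$ for $t\ge a$. Then $v=F(A)$ satisfies $\Delta v\ge-Cv$.

At the maximum of $v/u_i$ we have

$$-C\varepsilon^2\le\varepsilon^2k_i\frac{\Delta v}{v}\le\varepsilon^2k_i\frac{\Delta u_i}{u_i}\le\rho_i-A .$$

Since $A\ge a/2$ there, the maximum of $v^2/\rho_i$ is at most $1+C\varepsilon^2$. This is the claim.

(ii) Choose a smooth $F>0$, constant for $t\le0$, with $t\le F^2\le\max(t,a)$. Then $\Delta F(A)\le CF(A)$. At the maximum of $w_i/F(A)$ we find $w_i^2-A\le C\varepsilon^2$. Hence $w_i^2\le F(A)^2(1+C\varepsilon^2)$ everywhere.

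### 2. Proof of Lemma 2

Apply Eq. (9) with $B=A_i+b\rho_j$ and the trial function $v=\min\big(\sqrt{(A_i)_+},\,\varepsilon^{-1/3}(A_i)_+\big)$. This function has kinetic energy $O(\eta)$, the familiar edge logarithm [17], and $\int(v^2-(A_i)_+)^2=O(\varepsilon^2)$. The inequality $G(u_i)\le G(v)$ therefore gives

$$\varepsilon^2k_i\int|\nabla u_i|^2+\tfrac12\int\big(\rho_i-(A_i)_+\big)^2+\int(A_i)_-\rho_i\le C\eta+bI\le C\eta .\tag{A2}$$

Multiplying Eq. (5) by $u_i$ gives $\int\rho_i^2=\int A_i\rho_i+O(\eta)$. Equation (A2) implies $\int\big(\frac12\rho_i^2-A_i\rho_i+\frac12(A_i)_+^2\big)=O(\eta)$. Together they yield

$$\int\rho_i^2=\int(A_i)_+^2+O(\eta),\qquad \lambda_iM_i=\int(W_i\rho_i+\rho_i^2)+O(\eta).$$

Next we need a local virial identity. For a compactly supported vector field $X$, multiply Eq. (5) by $X\cdot\nabla u_i+\frac12u_i\,\mathrm{div}X$, integrate, and sum over species:

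$$\sum_i\int\Big[\varepsilon^2k_i\big(2\,\partial_\nu u_i\,\partial_\kappa u_i\,\partial_\nu X_\kappa-\tfrac12\rho_i\,\Delta\,\mathrm{div}X\big)-\rho_iX\cdot\nabla W_i\Big]+\int p\,\mathrm{div}X=0 .$$

Here $p=\frac12(\rho_1^2+\rho_2^2)-b\rho_1\rho_2$, and repeated Greek indices are summed.

Near ellipsoid $i$, let $X$ be the dilation about trap center $i$. Let $X$ vanish near ellipsoid $j$. By Eq. (A2), the kinetic terms, the terms containing species $j$, and the terms from outside the dilation region are all $O(\eta)$. What remains is $\frac32\int\rho_i^2=2\int W_i\rho_i+O(\eta)$. Consequently

$$\lambda_iM_i=\tfrac74\int(A_i)_+^2+O(\eta)=\lambda_i\int(A_i)_++O(\eta).$$

Since $\int(A_i)_+\propto\lambda_i^{5/2}$, the claim follows.

For an isolated condensate set $\rho_j=0$. Its chemical potential is bounded above by Lemma 1(i) and the normalization. It is bounded below by the TF energy per particle.

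### 3. Stability in half-spaces

The linearization of Eq. (5) is

$$(\mathcal Lh)_i=\big(-\varepsilon^2k_i\Delta-A_i+3\rho_i-b\rho_j\big)h_i-2bu_1u_2h_j ,$$

with quadratic form $Q(h)=\langle h,\mathcal Lh\rangle$.

**Claim.** *In each of the half-spaces $\pm x>0$, $\pm y>0$, $z<0$ and $z>d$, both components of a nodeless state decrease away from the boundary plane. Moreover, $Q(h)\ge0$ for every $h$ compactly supported in one of them.*

We treat $x>0$ by the method of moving planes [18]; the other cases are identical. For $s>0$ put $D_i=u_i(2s-x,y,z)-u_i(x,y,z)$ on $x>s$. Reflection lowers both potentials, so

$$-\varepsilon^2k_i\Delta D_i+q_iD_i-p_iD_j>0 .$$

Here $q_i\ge W_i-C'$ and $0\le p_i\le C'$, where $C'$ depends on the solution but not on $s$. Testing with the negative parts gives

$$\sum_i\int\Big[\varepsilon^2k_i|\nabla(D_i)_-|^2+(W_i-2C')(D_i)_-^2\Big]\le0 .$$

For large $s$ this forces $D_i\ge0$.

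Suppose that, as $s$ is lowered, this property persists only down to some $s_*>0$. At $s_*$ the strong maximum principle gives $D_i>0$. For slightly smaller $s$, the part of $\{D_i<0\}$ in the bounded region $W_i\le2C'+1$ has arbitrarily small volume. The Sobolev inequality then makes the above form positive unless $(D_i)_-=0$, a contradiction. So $D_i>0$ for all $s>0$, and Hopf's lemma gives $\Psi_i=-\partial_xu_i>0$ for $x>0$.

Differentiating Eq. (5) gives $(\mathcal L\Psi)_i=u_i\,\partial_xW_i\ge0$. Therefore

$$Q(h)=\sum_i\int\Big[\varepsilon^2k_i\Psi_i^2\Big|\nabla\frac{h_i}{\Psi_i}\Big|^2+\frac{(\mathcal L\Psi)_i}{\Psi_i}h_i^2\Big]+2b\int u_1u_2\Psi_1\Psi_2\Big(\frac{h_1}{\Psi_1}-\frac{h_2}{\Psi_2}\Big)^2\ge0 .$$

### 4. The homogeneous limit

Consider bounded solutions on $\mathbb R^3$ of

$$-k_i\Delta U_i=(\sigma_i-U_i^2+bU_j^2)U_i ,\tag{A3}$$

with constants $\sigma_i$ and with $U_1,U_2>0$. Two cases are impossible.

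*Case (i): $\sigma_1=\sigma_2=0$.* Put $k=k_1+k_2$ and $v=U_1^{k_1/k}U_2^{k_2/k}$. Convexity gives

$$-k\frac{\Delta v}{v}\ge-\sum_ik_i\frac{\Delta U_i}{U_i}=(b-1)(U_1^2+U_2^2)\ge(b-1)v^2 .$$

Let $f(r)$ be $r$ times the spherical mean of $v$. By Jensen's inequality, $f''\le-cf^3/r^2$. A positive concave function on $(0,\infty)$ is nondecreasing, so integration from $r$ to infinity gives $f'\ge cf^3/r$. Then $(f^{-2})'\le-2c/r$, which would make $f^{-2}$ negative at large $r$.

*Case (ii): $Q\ge0$, and both components increase along one direction.* We adapt the dimension reduction for stable solutions used in Refs. [19,20]. Translating to infinity along that direction gives a bounded positive solution of two variables. It still has $Q\ge0$, as one sees with long cutoffs in the third variable.

In one or two dimensions there are cutoffs $\chi_R$, equal to one on growing balls, with $\int|\nabla\chi_R|^2\to0$. A derivative $\Psi=\partial_\nu U$ is bounded and solves $\mathcal L\Psi=0$. Taking absolute values componentwise,

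$$0\le Q(\chi_R|\Psi|)\le Q(\chi_R\Psi)=\sum_ik_i\int\Psi_i^2|\nabla\chi_R|^2\to0 .$$

The Cauchy-Schwarz inequality for $Q$ then implies $\mathcal L|\Psi|=0$.

Thus $|\Psi|+\Psi$ and $|\Psi|-\Psi$ are nonnegative solutions. By the strong maximum principle, each vanishes identically or is positive in both components. They cannot both be positive, so $U_1$ and $U_2$ are again monotone in the same sense.

We may therefore remove the remaining variables one at a time, and we arrive at a positive constant solution with $Q\ge0$. But for a constant solution, $h=(U_2,U_1)$ gives $Q=4(1-b)U_1^2U_2^2<0$ per unit volume. This is a contradiction.

### 5. Proof of Lemma 3

We use the rescaling method of Ref. [21], passing to subsequences as needed. Lemma 1(i) and the normalization give $\lambda_i\le C$. Put $\Lambda=1+|\lambda_1|+|\lambda_2|$ and $\xi=\varepsilon/\sqrt\Lambda$.

*Density bound.* By Sec. 3 of this Appendix, $m=\max_i\sup\rho_i$ is attained on $\Sigma$. Suppose $m/\Lambda\to\infty$. Rescale about the maximum, with amplitude $\sqrt m$ and length $\varepsilon/\sqrt m$. The limit solves Eq. (A3) with $\sigma_i=0$, and one component attains the maximum value 1. The equation at that point shows that the other component does not vanish. Both are then positive, which contradicts case (i). Hence $\rho_i\le C\Lambda$.

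In particular, $A_i+b\rho_j\le-\Lambda$ outside a ball of radius $C\sqrt\Lambda$.

*Local profile.* Take points within distance $O(\sqrt\Lambda)$ of the origin whose distance from $\Sigma$, divided by $\xi$, tends to infinity. Rescale about them with amplitude $\sqrt\Lambda$ and length $\xi$. The solutions converge locally in $C^1$ to a nonnegative solution of Eq. (A3), with $\sigma_i=\lim A_i/\Lambda$.

These points lie ever deeper in one of the six half-spaces, so the limit is monotone and has $Q\ge0$. By case (ii), one component vanishes identically.

We also have $U_i^2\ge(\sigma_i)_+$. For bounded $\Lambda$ this is Lemma 1(i), and for $\Lambda\to\infty$ we have $\sigma_i\le0$. The maximum principle, applied after translating toward the supremum, gives the reverse inequality. Hence $U_i^2\equiv(\sigma_i)_+$.

It follows that, for each $\tau$, the left side of Eq. (10) is at most $\tau\Lambda$ outside a tube of some radius $K\xi$ around $\Sigma$. The tube itself carries a norm of at most $C\Lambda\xi^2=C\varepsilon^2$.

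*Chemical potentials.* Suppose $\Lambda\to\infty$, say with $\lambda_2\le-\Lambda/3$. Then $A_2+b\rho_1\le-\Lambda/4$ outside the tube and $A_2+b\rho_1\le C\Lambda$ inside it. Equation (A1) with $\chi=1$ gives $M_2\le C\varepsilon^2$, which is false. So $\Lambda$ is bounded, and Eq. (10) follows.

By Eq. (A1), the norm outside a large fixed ball is $O(\varepsilon^2)$. Hence $M_i=\int(A_i)_++o(1)$, that is, $\lambda_i\to\bar\lambda_i$.

### 6. Proof of Lemma 4

Lemma 3 and Eq. (8) give $d\ge d_*-o(1)$. By Eq. (6) the ellipsoids are separated. Choose $a>0$ such that the sets $\{A_i\ge-2a\}$ are disjoint, and put $a'=a/8b$. Since the densities are bounded, it suffices to prove

$$\int_{\{A_2\le-2a\}}\rho_2\le C\eta\tag{A4}$$

and its mirror image. Fix a small $\tau$ in Eq. (10). The corresponding tube contributes only $O(\varepsilon^2)$.

*Outside cloud 1.* Choose a cutoff $\chi$ that equals one where $A_2\le-2a$ and $A_1\le a'$, and vanishes where $A_2\ge-a$ or $A_1\ge2a'$. On its support, outside the tube, $A_2+b\rho_1\le-a/2$. Equation (A1) gives $\int\chi^2\rho_2\le C\varepsilon^2$.

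*Inside cloud 1.* On $\{A_1\ge a'/2\}$, outside the tube, Eqs. (8) and (10) give

$$\rho_1\ge a'/4,\qquad \varepsilon^2|\nabla u_1|^2\le\tau,\qquad A_2+b\rho_1\le2b\tau .$$

Let $\chi$ be supported in this region and in one of the six half-spaces. For $h_i=u_i\phi_i$, Eq. (5) gives

$$Q=\sum_i\varepsilon^2k_i\int\rho_i|\nabla\phi_i|^2+2\int\big(\rho_1^2\phi_1^2+\rho_2^2\phi_2^2-2b\rho_1\rho_2\phi_1\phi_2\big).$$

Choose $\phi_2=\chi$ and $\phi_1=\chi\rho_2/\rho_1$. Then $Q\ge0$ implies

$$4(b-1)\int\chi^2\rho_2^2\le\varepsilon^2k_2\int\rho_2|\nabla\chi|^2+C\varepsilon^2\int|\nabla(\chi\rho_2)|^2+C\tau\int\chi^2\rho_2^2 .$$

Equation (5) also gives $-\varepsilon^2k_2\Delta\rho_2\le4b\tau\rho_2$ in this region. Testing with $\chi^2\rho_2$ yields

$$\varepsilon^2k_2\int|\nabla(\chi\rho_2)|^2\le4b\tau\int\chi^2\rho_2^2+\varepsilon^2k_2\int\rho_2^2|\nabla\chi|^2 .$$

The constants do not depend on $\tau$. For small $\tau$ we thus obtain $\int\chi^2\rho_2^2\le C\varepsilon^2\int\rho_2|\nabla\chi|^2$. Setting $\chi=\zeta^2$ and using the Cauchy-Schwarz inequality,

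$$\int\zeta^4\rho_2^2\le C\varepsilon^4\int|\nabla\zeta|^4 .$$

Take a point of $\{A_1\ge a'\}$ at distance $s\ge2K\varepsilon$ from $\Sigma$. For a small fixed $c$, the ball of radius $2cs$ around it is an admissible support. On the concentric ball of radius $cs$ we get $\int\rho_2^2\le C\varepsilon^4/s$, and hence $\int\rho_2\le C\varepsilon^2s$.

The shell at distances between $s$ and $2s$ from $\Sigma$ is covered by $O(1/s)$ such balls, so it contributes $O(\varepsilon^2)$. There are $O(\ln(1/\varepsilon))$ dyadic shells. This proves Eq. (A4).
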